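# Positive Weak-Field Magnetoresistance of Two-Dimensional Fermions in a Random Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the classical resistivity tensor of two-dimensional fermions in a smooth Gaussian random magnetic field through first order in the ratio $\alpha$ of the correlation length to the mean free path, at arbitrary $\Omega_c\tau$. The weak-field magnetoresistance is positive, $\Delta\rho_{xx}/\rho_{xx}=0.53\,\alpha(\Omega_c\tau)^2$, with a universal coefficient. It is larger by a power of $\alpha$ than the negative term previously believed to govern this limit. We also obtain the complete first correction to the Born conductivity, show that the Hall resistivity has no such correction, and find the leading deviation from the known strong-field law.

---

A static random magnetic field (RMF) acts on a two-dimensional electron gas covered by a superconducting or ferromagnetic layer [1]. It is also the main source of scattering for composite fermions in the half filled Landau level (HFLL) [2], where the measured resistivity grows on both sides of $\nu=1/2$. When the correlation length $\xi$ of the RMF far exceeds the Fermi wavelength, the transport can be treated classically. An ordinary collision integral then gives no magnetoresistance (MR), so even the sign of the MR is decided by corrections to the Drude theory.

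Hedegård and Smith [3] computed the MR to second order in the RMF, with a relaxation time supplied by other scatterers. Khveshchenko [4] treated the RMF as the only disorder. His eikonal solution of the Boltzmann equation gives a negative quadratic MR in a weak uniform field $B$. The bending of the orbit within one correlation area likewise gives a negative MR, of order $(\xi/R_c)^2$, where $R_c$ is the cyclotron radius [5]. This term was taken to be the MR at $\Omega_c\tau\ll1$ in the systematic study [6].

Mirlin, Wilke, Evers, Polyakov and Wölfle [7] then showed that returns of the particle to regions it has already visited produce a strong positive MR at $\Omega_c\tau\gg1$. The same returns cause an anomaly in the ac conductivity [8]. The resulting picture is an MR that starts out negative and turns positive in stronger fields.

In this letter we show that for a weak RMF the MR is positive from the start. The idea of describing returns by a Fokker–Planck propagator inside the self-energy belongs to Ref. [7], where that term was evaluated for $\Omega_c\tau\gg1$. We identify all the terms of first order in $\xi/l$, with $l$ the mean free path, and evaluate them at any $\Omega_c\tau$. The result is an asymptotic expansion whose remainder is estimated by power counting. We do not claim a mathematical convergence theorem.

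We set $v_F=1$ and measure the RMF $b(\mathbf r)$ in units of frequency. The characteristics of the collisionless Boltzmann equation are

$$
\dot{\mathbf r}=\mathbf n_\phi=(\cos\phi,\sin\phi),\qquad \dot\phi=\Omega_c+b(\mathbf r). \tag{1}
$$

The field $b$ is Gaussian, with zero mean and an isotropic correlator $F(r)$ whose Fourier transform is $f(q)$. We assume that $F$ is smooth, has a single scale $\xi$, and decays at least as $r^{-3}$, and that $f(0)>0$. Define

$$
\frac1\tau=\int_0^\infty F\,dr,\qquad \alpha=\int_0^\infty rF\,dr=\frac{f(0)}{2\pi},\qquad \beta=\Omega_c\tau . \tag{2}
$$

Here $\tau=l$ is the Born transport time, and $\alpha\sim\xi/l$. For the HFLL,

$$
f(q)=2\pi\alpha\,e^{-2q\xi},\qquad F(r)=\frac{\alpha}{4\xi^2}\Big(1+\frac{r^2}{4\xi^2}\Big)^{-3/2},
$$

and $\alpha=2\xi/l$ is the coupling used in Ref. [4]. We take $\alpha\to0$ at fixed $\beta$.

With $\Delta\phi=\phi(t)-\phi(0)$, the Kubo formula reads

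$$
\int_0^\infty\! dt\,\langle e^{i\Delta\phi}\rangle=\frac1{M-i\Omega_c},\qquad
\rho_{xx}=\frac{m\,\mathrm{Re}\,M}{n_ee^2},\qquad \rho_{xy}=\frac{m(\Omega_c-\mathrm{Im}\,M)}{n_ee^2}. \tag{3}
$$

Expanding the evolution operator $\exp[t(\mathbf n_\phi\!\cdot\!\nabla+\Omega_c\partial_\phi+b\,\partial_\phi)]$ in its last term gives

$$
\langle e^{i\Delta\phi}\rangle=\sum_n\int_{0<t_1<\dots<t_n<t}\!\! d^nt\;
\partial_{\theta_1}\!\cdots\partial_{\theta_n}
\Big[e^{i(\Omega_ct+\theta_1+\dots+\theta_n)}\langle b(\mathbf r_1)\cdots b(\mathbf r_n)\rangle\Big]_{\theta=0}. \tag{4}
$$

The points $\mathbf r_j$ are the vertices of a path made of cyclotron arcs, which turns through the angle $\theta_j$ at time $t_j$. Wick's theorem joins the vertices in pairs by lines $F(|\mathbf r_i-\mathbf r_j|)$. Then $-M$ is the sum of the diagrams that cannot be split at an intermediate time without cutting a line. In such a diagram the first and last turns leave all mutual distances unchanged, so their derivatives just give $i^2$.

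To order the diagrams, choose a time $t_*$ with $\xi\ll t_*\ll\tau$, and call a line short or long according to whether it lasts less or more than $t_*$. There are three cases.

(i) An isolated short line acts on the rest of the path as $\tau^{-1}\partial_\phi^2$. These lines must be summed to all orders. They turn the free motion into the Fokker–Planck (FP) process, in which $\phi$ rotates at the rate $\Omega_c$ and diffuses with coefficient $1/\tau$.

(ii) A short line that overlaps another short line, or encloses the end of a long one, costs a factor $F\xi^2\sim\alpha$. Both of its ends are then confined to an interval of order $\xi$. Derivatives acting inside such a cluster do not change the estimate, since they displace its vertices by at most $\sim\xi$.

(iii) A long line requires a return of the FP path. Its weight is $f(0)$, times the return density $\sim l^{-2}$, times two time integrations $\sim\tau^2$. This is again of order $\alpha$.

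Long times produce no divergences. Each FP propagator stands between two derivatives $\partial_\phi$, so only its block of nonzero angular harmonics enters. That block has norm at most $\tau$, because the Hermitian part of the inverse propagator is $-\tau^{-1}\partial_\phi^2$.

The counting needs more care when several long lines join two nearly parallel or antiparallel stretches of the path. Let $\vartheta\ll1$ be the angle between their axes. Such encounters occur at a rate $\sim\vartheta\,d\vartheta/\tau$, and a line joining the stretches has the weight $\iint F\,dt\,dt'=2\pi\alpha/\sin\vartheta$. One line therefore gives $\alpha\int d\vartheta$, which is regular. Each further line brings another $\alpha/\vartheta$ and two derivatives, worth at most $\vartheta^{-2}$. For $\vartheta>\vartheta_0=\alpha^{1/3}$, the terms beyond the first line thus contribute at most $\alpha^2\int_{\vartheta_0}d\vartheta/\vartheta^3\sim\alpha^{4/3}$.

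For $\vartheta<\vartheta_0$, angular diffusion separates the stretches by $\xi$ within the Lyapunov time $\alpha^{2/3}\tau$ [9], up to a logarithm. Meanwhile each stretch is deflected by $\sim\vartheta_0$. The correction is at least bilinear in the two deflections, since each stretch carries a vertex, and the encounter rate is $\sim\vartheta_0^2/\tau$. The contribution is again at most $\vartheta_0^4=\alpha^{4/3}$.

The uniform field enters these higher terms only through smooth FP propagators and the small rotation $\beta\alpha^{2/3}$ accumulated during an encounter. They are therefore regular at $\beta=0$, and their real part is even in $\beta$ by reflection symmetry. The low-field anomaly of the Lorentz gas [10] has no counterpart here, since a path in a magnetic field does not retrace itself when reversed.

Through first order in $\alpha$, only two kinds of diagram remain. One is a single line, of any length, that spans the whole diagram and encloses isolated short lines. The other is a cluster of two short lines. Hence

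$$
M=M_1+M_2+O(\alpha^{4/3}/\tau),\qquad
M_1=\int_0^\infty dt\,\big\langle F(|\mathbf r(t)-\mathbf r(0)|)\,e^{i\Delta\phi}\big\rangle_{\rm FP}, \tag{5}
$$

where logarithms in the remainder are suppressed. The term $M_2$ is the part of the two-line clusters not already contained in $M_1$.

We first compute $M_2$. The segments may be taken straight, since the field affects a cluster only at relative order $\Omega_c\xi\sim\alpha\beta$. Let $u_1,u_2,u_3$ be their lengths and $U=u_1+u_2+u_3$. At $\theta=0$ all first derivatives of the distances vanish, and the only nonzero mixed derivative is $\partial_{\theta_2}\partial_{\theta_3}|\mathbf r_1-\mathbf r_4|=-u_1u_3/U$. The crossed and nested diagrams are then

$$
\begin{aligned}
M_\times&=-\int d^3u\,F(u_1+u_2)F(u_2+u_3)=-\iint_{u<U}\!du\,dU\,F(u)F(U)\,2u,\\
M_\cap&=-\int d^3u\,F(u_2)\Big[F(U)+\frac{u_1u_3}{U}F'(U)\Big]\\
&=-\iint_{u<U}\!du\,dU\,F(u)F(U)\Big[\frac{2U}3-\frac u2-\frac{u^3}{6U^2}\Big].
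\end{aligned} \tag{6}
$$

In the last step we integrated over $u_1$ at fixed $u=u_2$ and $U$, and then by parts in $U$.

The term $M_1$ already contains the nested diagram with its inner line shrunk to a point. That contribution is

$$
-\frac{2\alpha}{3\tau}=-\frac23\iint_{u<U}du\,dU\,(u+U)F(u)F(U).
$$

Subtracting it from $M_\times+M_\cap$ gives

$$
M_2=-\frac{\kappa\alpha}{\tau},\qquad
\kappa=\frac{\tau}{6\alpha}\iint_{u<U}du\,dU\,F(u)F(U)\Big(5u-\frac{u^3}{U^2}\Big). \tag{7}
$$

This term is real and independent of the field. For the HFLL, the substitution $u=2\xi\tan\chi$ shows that the integrals of $u$ and $u^3/U^2$ equal $(1-\pi/4)\alpha/\tau$ and $(4-5\pi/4)\alpha/\tau$. Therefore $\kappa=1/6$. A Gaussian $F$ gives $\kappa=(7-4\sqrt2)/6$.

We turn to $M_1$. In Fourier space,

$$
M_1=\int\frac{d^2q}{(2\pi)^2}\,f(q)\,G_{11}(q),\qquad
G^{-1}=-iq\cos\phi-\Omega_c\partial_\phi-\tau^{-1}\partial_\phi^2 , \tag{8}
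$$

where $G_{11}$ is the diagonal element on $e^{i\phi}$. As noted in Ref. [7], it is proportional to the static transverse conductivity at wave vector $q$. Such conductivities can be written as continued fractions [11].

In the basis $e^{ij\phi}$, the matrix $\tau G^{-1}$ is tridiagonal. Its diagonal entries are $j^2-i\beta j$ and its off-diagonal entries are $-ik$, with $k=ql/2$. Eliminating the harmonics above $j$ replaces the $j$th diagonal entry by

$$
R_j=j^2-i\beta j+\frac{k^2}{R_{j+1}},\qquad j\ge1. \tag{9}
$$

The negative harmonics give the complex conjugates, so eliminating them turns the vanishing entry at $j=0$ into $k^2/R_1^*$. Eliminating $j=0$ in turn adds $R_1^*$ to $R_1$. Thus

$$
G_{11}=\frac{\tau}{2\,\mathrm{Re}\,R_1},\qquad
M_1=\frac1{\pi\tau}\int_0^\infty dk\,f(2k/l)\,\frac{k}{\mathrm{Re}\,R_1}. \tag{10}
$$

In particular, $M_1$ is real at every field.

At large $k$, inserting $R_j=k+r_j+s_j/k+\dots$ in Eq. (9) gives $r_j+r_{j+1}=j^2-i\beta j$ and $s_j+s_{j+1}=r_{j+1}^2$. The solution that varies smoothly with $j$, as required for matching to large $j$, is

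$$
r_j=\frac{j(j-1)}2-\frac{i\beta(2j-1)}4,\qquad
\mathrm{Re}\,s_j=\frac{2j^4-4j^2+1}{16}-\frac{\beta^2(4j^2-1)}{32}.
$$

Consequently

$$
\frac{k}{\mathrm{Re}\,R_1}=1+\frac{2+3\beta^2}{32k^2}+\dots \tag{11}
$$

The first term reproduces the Born rate $1/\tau$ in Eq. (10). The rest of the integral converges at $k\ll l/\xi$, so there $f$ may be replaced by $f(0)=2\pi\alpha$, with an error $O(\alpha^2\ln\alpha)$. With $\rho_0=m/n_ee^2\tau$, we arrive at our main result:

$$
\boxed{\;\frac{\rho_{xx}}{\rho_0}=1+\alpha\,[\,2\Phi(\beta)-\kappa\,],\qquad
\rho_{xy}=\frac{B}{n_ee},\qquad
\Phi(\beta)=\int_0^\infty dk\Big(\frac{k}{\mathrm{Re}\,R_1}-1\Big).\;} \tag{12}
$$

The relative corrections are at most of order $\alpha^{4/3}$, up to logarithms. The function $\Phi$ does not depend on the shape of the correlator, so the field dependence is universal.

In a weak field, write $R_j=X_j-i\beta Y_j-\beta^2Z_j+\dots$ and $p_j=k^2/X_j^2$. Equation (9) becomes

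$$
X_j=j^2+\frac{k^2}{X_{j+1}},\qquad Y_j=j-p_{j+1}Y_{j+1},\qquad
Z_j=p_{j+1}\Big(\frac{Y_{j+1}^2}{X_{j+1}}-Z_{j+1}\Big), \tag{13}
$$

and

$$
\Phi(\beta)=\int\frac{dk}{k}\,\big[P(k)+\beta^2Q(k)\big]+O(\beta^4),\qquad
P=\frac{k^2}{X_1}-k,\qquad Q=p_1Z_1 . \tag{14}
$$

The recursion converges quickly enough to be iterated by hand, downward from $j\approx3\sqrt k+3$. It gives the following values.

| $\log_2k^2$ | $P$ | $Q$ | $\log_2k^2$ | $P$ | $Q$ |
|---:|---:|---:|---:|---:|---:|
| −4 | −0.1885 | 0.0002 | 4 | 0.1515 | 0.1719 |
| −3 | −0.2323 | 0.0009 | 5 | 0.0514 | 0.0649 |
| −2 | −0.2646 | 0.0034 | 6 | −0.0109 | −0.0075 |
| −1 | −0.2620 | 0.0116 | 7 | −0.0089 | −0.0082 |
| 0 | −0.1957 | 0.0355 | 8 | 0.0046 | 0.0064 |
| 1 | −0.0574 | 0.0888 | 9 | 0.0037 | 0.0052 |
| 2 | 0.1026 | 0.1664 | 10 | 0.0018 | 0.0028 |
| 3 | 0.1883 | 0.2145 | | | |

Below this range, $P\simeq-k+k^2-k^4/4$ and $Q\simeq k^4/16$. Above it, Eq. (11) gives $P\simeq1/(16k)$ and $Q\simeq3/(32k)$.

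Both functions are analytic for $\mathrm{Re}\,k>0$, because Eq. (13) keeps $\mathrm{Re}(X_j/k)$ positive there. The trapezoidal rule in $\ln k$ therefore converges exponentially. The even and odd entries of the table, with the tails added, provide two independent estimates with step $\ln2$. Both give $\int P\,dk/k=-0.4343$. For $\int Q\,dk/k$ they give $0.2648$ and $0.2647$. The weak-field MR is therefore positive:

$$
\frac{\Delta\rho_{xx}(B)}{\rho_{xx}}=+0.53\,\alpha\,(\Omega_c\tau)^2 . \tag{15}
$$

The same quadrature applied directly to Eq. (9) gives $\Phi(\beta)-\Phi(0)=0.26,\ 1.06,\ 4.4$ at $\beta=1,\ 2,\ 4$. At these fields the parabola (15) still holds to within a few percent.

The negative MR of Refs. [4–6] is contained in Eq. (10) as a higher-order term. The $\beta^2$ part of $M_1$ is $(\beta^2/\pi\tau)\int f(2k/l)\,Q\,dk/k$. Split $f$ into $f(0)$ and $f-f(0)$. The first piece gives Eq. (15). The second is dominated by large $k$, and for rapidly decaying $F$ it equals

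$$
\frac{3\Omega_c^2}{16\pi}\int_0^\infty\frac{dq}{q^2}\,[f(q)-f(0)]=-\frac38\,\Omega_c^2\int_0^\infty r^2F\,dr . \tag{16}
$$

This is exactly the $\Omega_c^2$ term of the Born rate $\int dt\,F\big(2R_c\sin\tfrac{\Omega_ct}2\big)\cos\Omega_ct$, which checks the $\beta^2$ coefficient in Eq. (11). Relative to $1/\tau$ it is of order $\alpha^2\beta^2$, with an extra logarithm for the HFLL.

The eikonal approximation misses the larger term because it evaluates $F$ on the unperturbed orbit. In a weak field that orbit closes only after a time $2\pi/\Omega_c\gg\tau$. The true path forms loops on the time scale $\tau$ however weak the field is.

At $B=0$, Eq. (12) gives the complete first correction to the Born conductivity:

$$
\sigma_{xx}\rho_0=1+(0.869+\kappa)\,\alpha . \tag{17}
$$

For the HFLL this is $1+1.035\,\alpha$. The eikonal result [4] is $\alpha e^\alpha K_1(\alpha)=1+\alpha+\dots$. Its coefficient is not exact, but it happens to be close.

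The absence of a Hall correction has a geometric explanation. Short times contribute $\int dt\,F(t)\sin\Omega_ct=\alpha\Omega_c$ to $\mathrm{Im}\,M$. Returns contribute $f(0)$ times the rate of self-crossings of the path, each counted with the sign of $\sin\Delta\phi$. By Whitney's formula [12], this signed count equals minus the number of full turns of the tangent, up to end terms. Its rate is $-\Omega_c/2\pi$, so the returns give $-\alpha\Omega_c$ and the two contributions cancel.

For $\beta\gg1$, the FP path is a circle whose center diffuses with coefficient $D=R_c^2/2\tau$ [7]. The $n$th revolution, at $t_n=2\pi n/\Omega_c$, adds to $M_1$ the amount

$$
f(0)\,\frac{2\pi}{\Omega_c}\int\frac{d^2q}{(2\pi)^2}J_1^2(qR_c)\,e^{-Dq^2t_n}
=\frac{\alpha\beta^2}{\tau}\,\frac{e^{-z_n}I_1(z_n)}{n},\qquad z_n=\frac{\beta}{2\pi n}, \tag{18}
$$

with relative corrections of order $1/\beta$. Replacing the sum over $n$ by an integral gives $\int_0^\infty e^{-z}I_1(z)\,dz/z=1$. For $n\ll\beta$ the summand behaves as $(\beta n)^{-1/2}$, so by the Euler–Maclaurin formula the sum differs from the integral by $\zeta(1/2)\beta^{-1/2}$ to leading order. Hence

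$$
\frac{\Delta\rho_{xx}(B)}{\rho_{xx}}=\alpha\beta^2\Big[1+\frac{\zeta(1/2)}{\sqrt\beta}+O(1/\beta)\Big],\qquad \zeta(1/2)=-1.46 . \tag{19}
$$

The leading term is the law found in Ref. [7]. It is approached very slowly, and for $\beta\lesssim4$ it overestimates the MR by almost a factor of two. Equation (19) requires $\alpha\beta^2\ll1$, beyond which the MR is no longer a small correction. The MR is positive in both limits and at the intermediate fields evaluated above, but we have not proved that $\Phi$ is monotonic.

The data near $\nu=1/2$ have been described by couplings that correspond to $\alpha\approx0.16$–$0.5$ in our notation [7,8]. For such values the window $1\ll\beta\ll\alpha^{-1/2}$ of the strong-field law does not exist. The initial rise of the resistivity then falls in the range covered by Eq. (15), although higher orders in $\alpha$ will affect its size.

Our expansion says nothing about $\alpha\gtrsim1$, where the simulations reported in Ref. [7] find no positive MR. It also excludes fields with $f(0)=0$, for which the first-order MR vanishes. Interactions and quantum interference have been left out.

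In summary, we have obtained the classical resistivity tensor in a weak smooth RMF through first order in $\xi/l$ at arbitrary $\Omega_c\tau$. The field dependence is given by one universal function, and the Hall resistivity keeps its Drude value at this order. Non-interacting fermions with a circular Fermi surface have a positive quadratic MR down to $B=0$, caused by self-crossings of their trajectories. This reverses the previously accepted sign in the weak-field limit.
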